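\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LA}{\mathcal L_A}
\newcommand{\LB}{\mathcal L_B}
\newcommand{\sV}{\mathsf V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sq}{\mathsf q}
\setlist[enumerate]{label=(\roman*)}

\title{Q-Nets in Quadrics: A Splitting Theorem and the Classification of Terminating Laplace Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

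\begin{abstract}
Every quadratic form that vanishes at the vertices of the universal lift of a Q-net is shown to split uniquely into a form that vanishes on the spans of the rows and a form that vanishes on the spans of the columns. This strengthens the theorem of Bobenko and Fairley on conjugate Laplace points, and it needs no genericity beyond non-degenerate quads. The splitting yields a sharp discrete version of Goursat's theorem on terminating Laplace sequences. It also yields a construction of all Q-nets in quadrics whose Laplace sequences terminate in both directions. For every real quadric and for nets without isotropic edge-lines, or more generally with a constant order of isotropy, the possible numbers of steps and dimensions of the terminal curves are determined exactly. The alternation phenomenon of nets with spherical parameter lines appears as the case of equality.
\end{abstract}

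\section{Introduction}

A Q-net is a map $P:\Z^2\to\RP^n$, $n\ge2$, whose elementary quads are planar. Q-nets discretise conjugate nets. Those that are inscribed in quadrics include circular nets, conical nets and the focal nets of principal contact element nets \cite{BS,Dol99}. Intersecting opposite edge-lines gives two new Q-nets, the Laplace transforms $\LA P$ and $\LB P$ \cite{Dol97}. Their iterates form the Laplace sequence, which terminates if an iterate collapses to a curve. For smooth conjugate nets in quadrics, Goursat showed that termination in one direction forces termination in the other \cite{Gou}.

The discrete theory is due to Bobenko and Fairley \cite{BF}. Their main theorem concerns an $m\times m$ patch whose vertices, except possibly one corner, lie in a quadric. It says that the corner lies in the quadric exactly when the points $\LA^{m-1}P$ and $\LB^{m-1}P$ are conjugate \cite[Theorem 1.1]{BF}. They deduce that Goursat degeneracy after $p$ steps implies Laplace degeneracy after $p$ steps in the other direction. For a non-degenerate quadric, they also deduce that Laplace degeneracy after $p$ steps implies Goursat degeneracy after $p+n-1$ steps \cite[Theorems 3.4 and 3.5]{BF}. These results are proved for generic data. In particular, the last one uses that the terminal curve spans at least a hyperplane.

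Affolter and Fairley adapted this method to K{\oe}nigs nets, introducing lifts of finite patches to spaces of maximal dimension \cite{AF1}. They also described generic K{\oe}nigs nets with $d$-dimensional parameter lines by pairs of autoconjugate curves \cite{AF2}, following Tzitz\'eica \cite{Tz}. In the absence of a quadratic constraint, Laplace equations with finite Laplace sequences are solved by Darboux's determinant formula, whose discrete version is due to Smirnov \cite{Smi}.

In this article, we describe all the quadrics through a Q-net, and we use the description to classify the terminating nets. We call a Q-net \emph{non-degenerate} if no three vertices of a quad are collinear. It then has a \emph{universal lift}, whose vertices $x_{i,j}$ span a vector space $U$ and satisfy only the linear relations imposed by the quads. Put
\[
H_j:=\mathrm{span}\{x_{i,j}\}_i,\qquad V_i:=\mathrm{span}\{x_{i,j}\}_j,\qquad X:=\bigcap_jH_j,\qquad Y:=\bigcap_iV_i .
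\]
A quadric through $P$ pulls back to a quadratic form $q$ on $U$. We write $q(u,v)$ for its polar form and $\ker q$ for its radical.

\begin{thm}\label{thm:split}
Let $P:I\times J\to\RP^n$ be a non-degenerate Q-net, where $I,J\subset\Z$ are finite or infinite intervals. Every quadratic form $q$ on $U$ that vanishes at all vertices has a unique decomposition
\[
q=q_H+q_V
\]
such that $q_H$ vanishes on every $H_j$ and $q_V$ vanishes on every $V_i$. Moreover, $X\subset\ker q_H$ and $Y\subset\ker q_V$. In particular, $q(X,Y)=0$.
\end{thm}

The patch need not be square and its iterated Laplace transforms need not exist. Theorem~\ref{thm:split} implies the main theorem of \cite{BF} (Corollary~\ref{cor:corner}). It also extends the pencil of quadrics in \cite[Theorem 3.8]{BF} (Corollary~\ref{cor:pencil}). The quadric of \cite[Lemma 3.11]{BF} is a precursor of $q_V$.

For a net on $\Z^2$ that is inscribed in a quadric, define
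\[
m_A:=\dim H_j/X,\quad m_B:=\dim V_i/Y,\quad s_A:=\dim X/(X\cap\ker q),\quad s_B:=\dim Y/(Y\cap\ker q).
\]
These numbers encode termination (Proposition~\ref{prop:dict}). Suppose that the quadric is non-degenerate and that $P$ spans $\RP^n$. If $\LA^pP$ is Laplace degenerate, then $m_A=p$ and the terminal curve spans a projective subspace of dimension $s_A-1$. If $\LA^pP$ is Goursat degenerate and not Laplace degenerate, then $m_A=p+1$ and $s_A=0$.

\begin{thm}\label{thm:main}
Let $\Q\subset\RP^n$ be a quadric defined by an indefinite form of rank $r$. Consider the non-degenerate Q-nets $P:\Z^2\to\Q$ that span $\RP^n$ and have no edge-line contained in $\Q$. For each of them, $m_A$ is finite if and only if $m_B$ is finite. Integers $m_A,m_B\ge1$ and $s_A,s_B\ge0$ are the invariants of such a net if and only if
\[
1-s_B\le m_B-m_A\le s_A-1\qquad\text{and}\qquad s_A+s_B\le r\le s_A+s_B+m_A+m_B-1 .
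\]
\end{thm}

Thus, if the sequence is Laplace degenerate after $p$ steps and the terminal curve spans a $c$-dimensional projective subspace, then it terminates after at most $p+c$ steps in the other direction. For a non-degenerate quadric this is optimal for every $p$ and every $c<n$. For $c=n$, the bound $p+n-1$ of \cite{BF} is shown to be optimal (Corollaries~\ref{cor:steps} and~\ref{cor:sharp}).

Section~\ref{sec:laplace} expresses termination in terms of $U$. Section~\ref{sec:quadrics} proves Theorem~\ref{thm:split} and the termination bound. In Section~\ref{sec:class}, we show that every net in a quadric with finite $m_A$ and $m_B$ comes from two sequences of isotropic subspaces, and we prove Theorem~\ref{thm:main} in a form that allows isotropic edge-lines. Section~\ref{sec:spherical} treats spherical parameter lines.

\medskip
\noindent\textbf{Assumptions:} There is no implicit genericity assumption in this article. The passage from one direction of the Laplace sequence to the other does need some condition on isotropic edge-lines, as Example~\ref{ex:fail} shows. Theorems~\ref{thm:split} and~\ref{thm:class} need none. Statement numbers in \cite{BF} refer to the arXiv version.

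\section{Terminating Laplace Sequences}\label{sec:laplace}

Let $P:I\times J\to\RP^n$ be a non-degenerate Q-net, where the intervals $I$ and $J$ have at least two elements. The vertices with fixed $j$ form a \emph{row} and those with fixed $i$ form a \emph{column}. Choose representative vectors $y_{i,j}\in\R^{n+1}$. The four vectors of a quad satisfy a linear relation, which is unique up to scale and has four non-zero coefficients. Let $U$ be the real vector space generated by symbols $x_{i,j}$ subject to these relations, and define $\pi:U\to\R^{n+1}$ by $\pi(x_{i,j})=y_{i,j}$. The universal lift is $\hat P_{i,j}:=[x_{i,j}]$. On a finite patch it is the extensive lift of \cite{AF1}.

\begin{lem}\label{lem:basis}
\begin{enumerate}
\item The vertices in the union of one row and one column form a basis of $U$. In particular, $H_j+V_i=U$ and $H_j\cap V_i=\R x_{i,j}$, and the universal lift of a subrectangle is the restriction of $\hat P$.
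\item $H_j\cap H_{j+1}$ is a hyperplane of $H_j$ and of $H_{j+1}$, and it contains no vertex of these two rows. The same holds for columns.
\end{enumerate}
\end{lem}

\begin{proof}
A linear form on $U$ is a function on $I\times J$ that satisfies the relations of the quads. Any three values on a quad determine the fourth. Filling in the four quadrants, we see that arbitrary values on the union of a row and a column extend uniquely. This proves (i). Applying (i) to two adjacent rows gives $H_j+H_{j+1}=H_j\oplus\R x_{i,j+1}=H_{j+1}\oplus\R x_{i,j}$ for every $i$, which proves (ii).
\end{proof}

Consequently, $m_A$ and $m_B$ do not depend on $j$ and $i$, they are at least $1$, and $X\cap V_i=Y\cap H_j=0$. Furthermore,
\begin{equation}\label{eq:codim}
\dim U/(X+V_i)=m_A-1,\qquad \dim U/(X+Y)=m_A+m_B-1 .
\end{equation}

The Laplace transforms are the Q-nets
\begin{align*}
\LA P(i,j)&:=(P_{i,j}\vee P_{i+1,j})\cap(P_{i,j+1}\vee P_{i+1,j+1}),\\
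\LB P(i,j)&:=(P_{i,j}\vee P_{i,j+1})\cap(P_{i+1,j}\vee P_{i+1,j+1}).
\end{align*}
As in \cite{BF}, $\LA^pP$ is \emph{Laplace degenerate} if it is independent of $j$ and \emph{Goursat degenerate} if it is independent of $i$. For $\LB^pP$ the roles of $i$ and $j$ are exchanged. Every statement below has a counterpart in which rows and columns, and the letters $A$ and $B$, are exchanged. Write $H_j^d:=H_j\cap\dots\cap H_{j+d}$.

\begin{lem}\label{lem:lift}
Suppose that $\LA^dP$ is non-degenerate for $0\le d<p$. For $0\le d\le p$, the point $\LA^d\hat P(i,j)=[\xi^d_{i,j}]$ is defined and projects to $\LA^dP(i,j)$. Moreover:
\begin{enumerate}
\item For $j\le l\le j+d$, the vector $\xi^d_{i,j}$ is a combination of $x_{i,l},\dots,x_{i+d,l}$ whose first and last coefficients are non-zero.
\item Let $I=J=\Z$. Then $\{\xi^d_{i,j}\}_{i}$ is a basis of $H_j^d$, which has codimension $d$ in $H_j$. For $d\ge1$, we have $H_j^d=H^d_{j+1}$ if and only if $\LA^dP(i,j)=\LA^dP(i,j+1)$ for all $i$.
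\end{enumerate}
\end{lem}

\begin{proof}
The case $d=0$ is clear. Assume the claims for some $d<p$. The Q-net $\LA^d\hat P$ projects to a non-degenerate net. So it is non-degenerate and $\pi$ is injective on the plane of each quad. Hence the next transform exists and commutes with $\pi$. The vector $\xi^{d+1}_{i,j}$ is a combination of $\xi^d_{i,j},\xi^d_{i+1,j}$, and also of $\xi^d_{i,j+1},\xi^d_{i+1,j+1}$, with non-zero coefficients. This gives (i).

It also shows that the vectors $\{\xi^{d+1}_{i,j}\}_i$ are a basis of a common hyperplane of $H_j^d$ and $H^d_{j+1}$. These two spaces are distinct, by Lemma~\ref{lem:basis} if $d=0$ and by the induction hypothesis otherwise. So the hyperplane is $H_j^{d+1}$.

By (i), the span of $x_{i,j+1},\dots,x_{i+d+1,j+1}$ meets $H_j^{d+1}$ in $\R\xi^{d+1}_{i,j}$ and meets $H_{j+1}^{d+1}$ in $\R\xi^{d+1}_{i,j+1}$. Thus $H_j^{d+1}=H_{j+1}^{d+1}$ if and only if $[\xi^{d+1}_{i,j}]=[\xi^{d+1}_{i,j+1}]$ for all $i$. These two points lie on one edge-line of $\LA^d\hat P$, on which $\pi$ is injective.
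\end{proof}

Proposition~\ref{prop:dict} is closely related to \cite[Propositions 2.2 and 2.3]{BF}. The observation that Goursat degeneracy lifts to Laplace degeneracy one step later is from \cite{AF1}.

\begin{prop}\label{prop:dict}
Let $I=J=\Z$ and $p\ge1$. Suppose that $\LA^dP$ is non-degenerate for $0\le d<p$. Then $m_A\ge p$, and:
\begin{enumerate}
\item $\LA^pP$ is Laplace degenerate if and only if $m_A=p$. In this case its points span $\pi(X)$.
\item $\LA^pP$ is Goursat degenerate and not Laplace degenerate if and only if $m_A=p+1$ and $\pi(X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $X\subset H_j^p$, with equality if and only if $H_j^p$ is independent of $j$. So Lemma~\ref{lem:lift} gives $m_A\ge p$ and (i).

Goursat degeneracy means that $\dim\pi(H_j^p)=1$ for all $j$. This holds if $m_A=p+1$ and $\pi(X)=0$. Conversely, suppose that it holds. Then $H_j^p\cap\ker\pi$ and $H_{j+1}^p\cap\ker\pi$ have codimension $2$ in $H^{p-1}_{j+1}$. Since $\dim\pi(H^{p-1}_{j+1})\ge2$, both are equal to $H^{p-1}_{j+1}\cap\ker\pi$. Thus $H_j^p\cap\ker\pi$ is independent of $j$ and is contained in $X$. If $\LA^pP$ is not Laplace degenerate, then $X\ne H_j^p$, and so $X=H_j^p\cap\ker\pi$.
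\end{proof}

Unlike the iterated transforms, the number $m_A$ is always defined. We regard $m_A<\infty$ as the general meaning of termination in the direction $\LA$. Rows in proper subspaces give the basic example.

\begin{lem}\label{lem:rows}
Suppose that $\pi(H_j)\not\subset\pi(H_{j\pm1})$ for all $j$. Then $H_j\cap\ker\pi\subset X$, and so $\dim\pi(H_j)=m_A+\dim\pi(X)$.
\end{lem}

\begin{proof}
If $u\in H_j\cap\ker\pi$ is not in $H_{j\pm1}$, then $H_j=\R u+(H_j\cap H_{j\pm1})$ and $\pi(H_j)\subset\pi(H_{j\pm1})$. Therefore $H_j\cap\ker\pi$ is independent of $j$.
\end{proof}

\section{Q-Nets that are Inscribed in Quadrics}\label{sec:quadrics}

The proof of Theorem~\ref{thm:split} combines the following lemma with a dimension count.

\begin{lem}\label{lem:prop}
Let $q$ be a quadratic form on $U$.
\begin{enumerate}
\item If $q$ vanishes on $V_i$ and at the vertices of column $i\pm1$, then it vanishes on $V_{i\pm1}$. The same holds for rows.
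\item If $q$ vanishes at all vertices, on one $H_j$ and on one $V_i$, then $q=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be a linear form on $V_{i\pm1}$ with kernel $V_i\cap V_{i\pm1}$. On $V_{i\pm1}$ we have $q=\lambda\mu$ for a linear form $\mu$. By Lemma~\ref{lem:basis}, $\lambda$ vanishes at no vertex of the column. So $\mu$ vanishes at all of them, and $\mu=0$. This proves (i). In (ii), it follows that $q$ vanishes on every $H_j$ and every $V_i$. Each $x_{i,j}$ is then orthogonal to $H_j+V_i=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
First let $I=\{1,\dots,a\}$ and $J=\{1,\dots,b\}$. Then $\dim U=a+b-1$, and the quadratic forms on $U$ form a space of dimension $\binom{a+b}2$. Let $\mathcal I$, $\mathcal I_H$ and $\mathcal I_V$ be the subspaces of forms that vanish at all vertices, on all $H_j$ and on all $V_i$, respectively.

By Lemma~\ref{lem:prop}(i), a form lies in $\mathcal I_V$ as soon as it vanishes on $V_1$ and at the remaining $(a-1)b$ vertices. Hence
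\[
\dim\mathcal I_V\ge\binom{a+b}2-\binom{b+1}2-(a-1)b=\binom a2 .
\]
Symmetrically, $\dim\mathcal I_H\ge\binom b2$. By Lemma~\ref{lem:prop}(ii), $\mathcal I_H\cap\mathcal I_V=0$, and a form in $\mathcal I$ is determined by its restrictions to $H_1$ and $V_1$. In the bases of vertices, these restrictions are symmetric matrices with zero diagonal. So $\dim\mathcal I\le\binom a2+\binom b2$. Therefore $\mathcal I=\mathcal I_H\oplus\mathcal I_V$, and $\dim\mathcal I=\binom{a+b}{2}-ab$.

An infinite rectangle is an increasing union of finite ones. The decompositions on these are compatible, because they are unique. This proves existence and uniqueness in general.

The space $X$ lies in every $H_j$, so it is $q_H$-orthogonal to $\sum_jH_j=U$. Likewise $Y\subset\ker q_V$. Thus $q(X,Y)=q_H(X,Y)+q_V(X,Y)=0$.
\end{proof}

\begin{cor}\label{cor:corner}
Let $I=\{1,\dots,a\}$, $J=\{1,\dots,b\}$, $\xi\in X$ and $\eta\in Y$. There are unique numbers $c_{i,j}$ such that
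\[
q(\xi,\eta)=\sum_{i,j}c_{i,j}\,q(x_{i,j})
\]
for every quadratic form $q$ on $U$. If $\xi=\sum_i\alpha_ix_{i,b}$ and $\eta=\sum_j\beta_jx_{a,j}$, then $c_{a,b}=\frac12\alpha_a\beta_b$.
\end{cor}

\begin{proof}
The functional $q\mapsto q(\xi,\eta)$ vanishes on $\mathcal I$, and the $ab$ evaluations that define $\mathcal I$ are independent. This gives the numbers $c_{i,j}$. Let $\lambda$ and $\mu$ be the linear forms that take the value $1$ at $x_{a,b}$ and vanish on the first $a-1$ columns and on the first $b-1$ rows, respectively. Then $\lambda(\xi)=\alpha_a$, $\mu(\eta)=\beta_b$ and $\lambda(\eta)=0$. Now take $q=\lambda\mu$.
\end{proof}

Suppose that $a=b=m$ and that the transforms $\LA^dP$ and $\LB^dP$ are non-degenerate for $d<m-1$. By Lemma~\ref{lem:lift}(i), the lifts of $\LA^{m-1}P$ and $\LB^{m-1}P$ lie in $X$ and $Y$, and they have $\alpha_m\beta_m\ne0$. So Corollary~\ref{cor:corner} contains \cite[Theorem 1.1]{BF}.

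From now on, $P$ is inscribed in a quadric $\Q$, and $q$ is the pull-back to $U$ of the form of $\Q$. Since $q_V=q-q_H$, Theorem~\ref{thm:split} gives
\begin{equation}\label{eq:ker}
(X\cap\ker q)+Y\subset\ker q_V,\qquad X+(Y\cap\ker q)\subset\ker q_H .
\end{equation}

\begin{cor}\label{cor:pencil}
Suppose that $P$ spans $\RP^{a+b}$, that each row lies in an $a$-dimensional projective subspace, and that each column lies in a $b$-dimensional one. Then $q_H$ and $q_V$ descend to $\R^{a+b+1}$. If both are non-zero, then $\Q$ belongs to the pencil spanned by a quadric that contains the spans of the rows and a quadric that contains the spans of the columns.
\end{cor}

\begin{proof}
As $\pi(H_j)+\pi(V_i)=\R^{a+b+1}$, we have $\pi(H_j)\cap\pi(V_i)=\R y_{i,j}$. Hence $\ker\pi$ is the sum of $H_j\cap\ker\pi$ and $V_i\cap\ker\pi$. Also $y_{i,j}\notin\pi(H_{j\pm1})$ and $y_{i,j}\notin\pi(V_{i\pm1})$. By Lemma~\ref{lem:rows}, the two summands lie in $X$ and $Y$. By \eqref{eq:ker}, they lie in $\ker q_H\cap\ker q_V$.
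\end{proof}

For the rest of the article, $I=J=\Z$.

\begin{defn}
The rows of $P$ have \emph{order} $k_A\ge1$ if any $k_A$ consecutive vertices of a row span a subspace of $\Q$, while no $k_A+1$ consecutive vertices of a row do so. The order $k_B$ of the columns is defined in the same way.
\end{defn}

So $k_A=1$ means that no edge-line $P_{i,j}\vee P_{i+1,j}$ is contained in $\Q$. Recall that a non-degenerate form of signature $(g,g)$ has two systems of $g$-dimensional isotropic subspaces. Two such subspaces that meet in dimension $g-1$ belong to different systems.

\begin{thm}\label{thm:bound}
Let $P:\Z^2\to\Q$ be a non-degenerate Q-net whose rows have order $k_A$. If $m_A$ is finite, then
\[
m_B\le m_A+s_A+1-2k_A .
\]
If equality holds, then $q_V$ has signature $(g,g)$ on $U/\ker q_V$, where $g=m_B+k_A-1$. In this case the images of the spaces $G_i:=V_i+\dots+V_{i+k_A-1}$ alternate between the two systems of maximal isotropic subspaces.
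\end{thm}

\begin{proof}
The form $q_V$ vanishes on the columns and equals $q$ on the rows. By Lemma~\ref{lem:prop}(ii), it vanishes on a sum of consecutive $V_i$ if and only if $q$ vanishes on the span of the corresponding segment of a row. So $q_V$ vanishes on $G_i$ and does not vanish on $G_i+G_{i\pm1}$.

By Lemma~\ref{lem:basis}, $G_{i\pm1}$ is a hyperplane of $G_i+G_{i\pm1}$. If some $v\in G_i\cap\ker q_V$ were not in $G_{i\pm1}$, then $q_V$ would vanish on $G_{i\pm1}+\R v=G_i+G_{i\pm1}$. Thus $G_i\cap\ker q_V$ lies in every $G_l$. Since $G_{l-k_A+1}\cap G_l=V_l$, we obtain
\begin{equation}\label{eq:G}
G_i\cap\ker q_V=Y .
\end{equation}

Put $X':=X\cap\ker q$, which has codimension $s_A$ in $X$. For $v\in V_i$, the linear form $q_V(v,\cdot)$ vanishes on $V_i+X'$ by \eqref{eq:ker}. By \eqref{eq:G}, it is zero only if $v\in Y$. So \eqref{eq:codim} gives $m_B\le m_A-1+s_A$, and $m_B$ is finite.

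Now \eqref{eq:codim} and \eqref{eq:ker} show that the non-degenerate space $U/\ker q_V$ has dimension at most $m_A+m_B-1+s_A$. By \eqref{eq:G}, the image of $G_i$ in it is an isotropic subspace of dimension $g$. Therefore
\[
2g\le\dim U/\ker q_V\le m_A+m_B-1+s_A,
\]
which is the claimed inequality. In the case of equality, the signature is $(g,g)$. The images of $G_i$ and $G_{i+1}$ share a hyperplane, and they are distinct because their sum is not isotropic.
\end{proof}

\begin{cor}\label{cor:steps}
Let $k_A=1$ and let $\LA^dP$ be non-degenerate for $d<p$. Suppose that $\LA^pP$ is Laplace or Goursat degenerate. If it is Laplace degenerate, let $c$ be the projective dimension of the span of its points. Otherwise put $c=0$.
\begin{enumerate}
\item If $\LB^dP$ is non-degenerate for $d<p+c$, then $\LB^{p+c}P$ is Laplace degenerate.
\item If $\Q$ is non-degenerate, $c=n$, and $\LB^dP$ is non-degenerate for $d<p+n-1$, then $\LB^{p+n-1}P$ is Goursat degenerate.
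\end{enumerate}
\end{cor}

\begin{proof}
We have $s_A\le\dim\pi(X)$. So Proposition~\ref{prop:dict} and Theorem~\ref{thm:bound} give $m_B\le p+c$, and (i) follows from Proposition~\ref{prop:dict}. In (ii), $\pi(X)=\R^{n+1}$, and so $\pi(Y)=0$ by Theorem~\ref{thm:split}. By Lemma~\ref{lem:lift}, $Y$ has codimension at most $1$ in $V_i\cap\dots\cap V_{i+p+n-1}$. Hence the $i$-th column of $\LB^{p+n-1}P$ is a single point.
\end{proof}

Degenerate quadrics are allowed in Theorem~\ref{thm:bound}. For instance, a K{\oe}nigs net in the sense of \cite{BS} has representatives such that $y_{i+1,j+1}-y_{i,j}$ is parallel to $y_{i+1,j}-y_{i,j+1}$. Append the indicator functions of the even and the odd vertices as two more coordinates. This inscribes the net in a pair of hyperplanes, with $k_A=1$ and $s_A\le2$. We obtain $m_B\le m_A+1$, which is the bound of \cite{AF1} for these nets.

It was noted in \cite{BF} that termination can be one-sided if the rows lie on isotropic lines. The next example shows that excluding isotropic rows is not enough.

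\begin{ex}\label{ex:fail}
Let $\Q\subset\RP^3$ be the quadric $t_1t_2+t_3t_4=0$. Let $u_l$ alternate between $e_1$ and $e_2$, let $w_j$ alternate between $e_3$ and $e_4$, and put $f_l(j):=(|j|+2)^l$. Then
\[
y_{2l,j}:=w_j+f_l(j)u_l,\qquad y_{2l+1,j}:=w_j+f_l(j)u_{l+1}
\]
defines a non-degenerate Q-net in $\Q$. In each row, every second edge-line is not contained in $\Q$. In $U$ we have $x_{i+1,j}-x_{i,j}=d_i(j)\xi_i$ with $\xi_i\in X$, where $d_{2l}=f_l$ and $d_{2l+1}=f_{l+1}-f_l$. So $m_A=1$. The vector $\sum_jc_jx_{0,j}$ lies in $Y$ if and only if $\sum_jc_jd_i(j)=0$ for all $i$. The functions $f_l$ are linearly independent, so $m_B=\infty$.
\end{ex}

\section{Classification of Terminating Q-Nets in Quadrics}\label{sec:class}

\subsection{Chains of Isotropic Subspaces}

The following construction plays the role of Darboux's formula \cite{Smi} in the presence of a quadric. Its free data are comparable to the osculating spaces of the autoconjugate curves in \cite{Tz,AF2}.

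\begin{defn}
A \emph{chain} in a finite-dimensional vector space $E$ is a sequence $(\sV_i)_{i\in\Z}$ of subspaces such that $\sV_i\cap\sV_{i+1}$ is a hyperplane of $\sV_i$ and of $\sV_{i+1}$. It is \emph{full} if $\sum_i\sV_i=E$ and $\bigcap_i\sV_i=0$. If $E$ carries a quadratic form, the chain is \emph{isotropic} if every $\sV_i$ is isotropic.
\end{defn}

Let $\phi_V:E_V\to W$ and $\phi_H:E_H\to W$ be surjective linear maps between finite-dimensional spaces, and put
\[
F:=\{(e,f)\in E_V\oplus E_H\mid\phi_V(e)=\phi_H(f)\}.
\]
For subspaces $\sV\subset E_V$ and $\sH\subset E_H$, write $F(\sV,\sH):=F\cap(\sV\oplus\sH)$. Then
\begin{equation}\label{eq:dimF}
\dim F(\sV,\sH)=\dim\sV+\dim\sH-\dim\big(\phi_V(\sV)+\phi_H(\sH)\big).
\end{equation}
Chains $(\sV_i)$ in $E_V$ and $(\sH_j)$ in $E_H$ are \emph{transversal} if $\dim\sV_i+\dim\sH_j=\dim W+1$ and
\[
\phi_V(\sV_i\cap\sV_{i+1})+\phi_H(\sH_j)=W=\phi_V(\sV_i)+\phi_H(\sH_j\cap\sH_{j+1})\qquad\text{for all }i,j .
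\]
In this case $F(\sV_i,\sH_j)=\R z_{i,j}$ is one-dimensional. We call $Z_{i,j}:=[z_{i,j}]$ the \emph{net of the two chains}.

\begin{lem}\label{lem:chains}
The net of two transversal chains is a non-degenerate Q-net. Its vertices in a rectangle $I'\times J'$ span $F(\sum_{i\in I'}\sV_i,\sum_{j\in J'}\sH_j)$. The first component of $z_{i,j}$ is not in $\sV_{i\pm1}$, and the second is not in $\sH_{j\pm1}$.
\end{lem}

\begin{proof}
By \eqref{eq:dimF}, $F(\sV_i\cap\sV_{i\pm1},\sH_j)=0=F(\sV_i,\sH_j\cap\sH_{j\pm1})$. This is the last claim. Each quad lies in the three-dimensional space $F(\sV_i+\sV_{i+1},\sH_j+\sH_{j+1})$. The vectors $z_{i,j}$ and $z_{i+1,j}$ are independent and lie in $E_V\oplus\sH_j$, which contains no vertex of the adjacent rows. So no three vertices of a quad are collinear.

For the spans, add one column or row at a time. Suppose that column $i+1$ is added to a rectangle that contains column $i$. By \eqref{eq:dimF}, the space in question grows only if $\sum_{l\in I'}\sV_l$ grows, and then it grows by one dimension. The first component of $z_{i+1,j}$ spans $\sV_{i+1}$ modulo $\sV_i\cap\sV_{i+1}$, so $z_{i+1,j}$ supplies this dimension. The other cases are symmetric.
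\end{proof}

\begin{thm}\label{thm:class}
\begin{enumerate}
\item Let $E_V$ and $E_H$ carry quadratic forms $\sq_V$ and $\sq_H$, and let $(\sV_i)$ and $(\sH_j)$ be transversal full isotropic chains. Their net $Z$ spans $F$, the form $\sq_V+\sq_H$ vanishes at its vertices, and
\[
m_A=\dim\sH_j,\qquad m_B=\dim\sV_i .
\]
The projection from the universal lift of $Z$ maps $X$ onto $\ker\phi_V\oplus0$ and $Y$ onto $0\oplus\ker\phi_H$. The forms $q_V$ and $q_H$ are the pull-backs of $\sq_V$ and $\sq_H$.
\item Every non-degenerate Q-net $P:\Z^2\to\Q\subset\RP^n$ with finite $m_A$ and $m_B$ is the image of such a net $Z$ under a linear map $F\to\R^{n+1}$ that pulls the form of $\Q$ back to $\sq_V+\sq_H$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\rho=(\rho_V,\rho_H):U\to F$ be the projection. By Lemma~\ref{lem:chains}, it is onto and $\rho(H_j)=F(E_V,\sH_j)$. Thus $\rho_H(H_j)=\sH_j$ and $\rho(H_j\cap\ker\rho_H)=\ker\phi_V\oplus0$.

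The subspace $H_j\cap\rho_H^{-1}(\sH_{j\pm1})$ contains the hyperplane $H_j\cap H_{j\pm1}$ of $H_j$ and does not contain $x_{i,j}$. So it equals this hyperplane. Hence $H_j\cap\ker\rho_H$ is independent of $j$ and lies in $X$. Conversely, $\rho_H(X)\subset\bigcap_j\sH_j=0$. Therefore $X=H_j\cap\ker\rho_H$, which gives $m_A$ and $\rho(X)$. Columns are symmetric. The pull-back of $\sq_V$ vanishes on the columns and that of $\sq_H$ vanishes on the rows. By uniqueness, they are $q_V$ and $q_H$.

(ii) Put $X_0:=X\cap\ker\pi$ and $Y_0:=Y\cap\ker\pi$. Define
\[
E_V:=U/(X_0+Y),\qquad E_H:=U/(X+Y_0),\qquad W:=U/(X+Y),
\]
with the quotient maps $\phi_V$ and $\phi_H$. These spaces are finite-dimensional by \eqref{eq:codim}. By \eqref{eq:ker}, $q_V$ and $q_H$ descend to forms $\sq_V$ and $\sq_H$. The natural map $U\to F$ is onto. Its kernel is $X_0+Y_0$, because $X\cap Y=0$. So $\pi$ factors through $F$.

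Let $\sV_i$ and $\sH_j$ be the images of $V_i$ and $H_j$. The space $(V_i+V_{i+1})\cap H_j$ is spanned by $x_{i,j}$ and $x_{i+1,j}$, so $\pi$ is injective on it. Thus $(V_i+V_{i+1})\cap X_0=0$, and $(V_i+V_{i+1})/Y$ embeds in $E_V$. It follows that $(\sV_i)$ is an isotropic chain of dimension $m_B$. It also follows that a vector of $V_i$ whose image lies in $\sV_{i\pm1}$ belongs to $V_{i\pm1}$, so the chain is full. The same holds for $(\sH_j)$. Transversality follows from \eqref{eq:codim} and from
\[
(V_i\cap V_{i+1})+H_j=U=V_i+(H_j\cap H_{j+1}).
\]
Finally, the image of $x_{i,j}$ is a non-zero vector of $F(\sV_i,\sH_j)$.
\end{proof}

Isotropic chains can be written down step by step. If $\sV_i$ is isotropic and $v$ is any isotropic vector that is not orthogonal to $\sV_i$, then $\sV_{i+1}:=\R v+(\sV_i\cap v^\perp)$ is an admissible next member. So the two-dimensional problem is reduced to two independent one-dimensional ones, followed by linear algebra.

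\subsection{The Possible Invariants}

\begin{thm}\label{thm:list}
Let $\Q\subset\RP^n$ be a quadric whose form has $r_+$ positive and $r_-$ negative squares, and put $r=r_++r_-$. Let $m_A,m_B,k_A,k_B\ge1$ and $s_A,s_B\ge0$ be integers. There is a non-degenerate Q-net $P:\Z^2\to\Q$ that spans $\RP^n$ and has these invariants if and only if
\begin{gather}
r_\pm\ge k_A+k_B-1,\label{eq:a}\\
2k_B-1-s_B\le m_B-m_A\le s_A+1-2k_A,\label{eq:b}\\
s_A+s_B\le r\le s_A+s_B+m_A+m_B-1 .\label{eq:c}
\end{gather}
Put $p_A:=m_A$ if $s_A>0$ and $p_A:=m_A-1$ if $s_A=0$, and define $p_B$ likewise. If $\Q$ is non-degenerate, then $P$ can be chosen so that $\LA^dP$ is non-degenerate for $d<p_A$ and $\LB^dP$ is non-degenerate for $d<p_B$.
\end{thm}

Theorem~\ref{thm:main} is the case $k_A=k_B=1$ of Theorems~\ref{thm:bound} and~\ref{thm:list}. Two lemmas on general position precede the proof. For a chain $(\sV_i)$ of dimension $m$ in $E$, put
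\[
\sV_{a,b}:=\sV_a+\dots+\sV_b\quad(a\le b),\qquad\sV_{a,b}:=\sV_b\cap\dots\cap\sV_a\quad(a\ge b).
\]
Call the chain \emph{regular} if $\dim\sV_{a,b}=m+b-a$ whenever this number lies in $[0,\dim E]$. A regular chain is full. If moreover $2\le m+b-a\le\dim E$, then
\begin{equation}\label{eq:star}
\sV_{a,b-1}+\sV_{a+1,b}=\sV_{a,b},\qquad\sV_{a,b-1}\cap\sV_{a+1,b}=\sV_{a+1,b-1}.
\end{equation}
Indeed, one of the two equations holds by definition, and the other follows from the inclusions and the dimensions.

\begin{lem}\label{lem:regular}
Let $m,k\ge1$, and let $E$ be a non-degenerate real quadratic space that has an isotropic subspace of dimension $g=m+k-1$. Then $E$ contains a regular chain $(\sV_i)$ of dimension $m$ such that every $\sV_{i,i+k-1}$ is isotropic and no $\sV_{i,i+k}$ is isotropic.
\end{lem}

\begin{proof}
We first construct a regular isotropic chain $(\sG_i)$ of dimension $g$ such that no $\sG_i+\sG_{i+1}$ is isotropic. If $\dim E=2$, alternate the two isotropic lines. Otherwise, the isotropic cone is not covered by finitely many proper subspaces. Given $\sG_a,\dots,\sG_b$, choose an isotropic vector $v$ outside all the proper subspaces among $\sG_{c,b}$ and $\sG_{b,c}^\perp$, where $a\le c\le b$. Put $\sG_{b+1}:=\R v+(\sG_b\cap v^\perp)$. Then $\sG_{c,b+1}=\sG_{c,b}+\R v$ and $\sG_{b+1,c}=\sG_{b,c}\cap v^\perp$ have the required dimensions. Extend in this way alternately to the right and to the left.

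Now put $\sV_i:=\sG_{i,i-k+1}$. By \eqref{eq:star} and induction on $|b-a|$, we have $\sV_{a,b}=\sG_{a,b-k+1}$ whenever $0\le m+b-a\le\dim E$. The claims follow.
\end{proof}

\begin{lem}\label{lem:trans}
For $\nu=1,2$, let $E_\nu$ be a non-degenerate real quadratic space, let $L_\nu\subset E_\nu$ be a subspace, and let $\psi_\nu:E_\nu\to T$ be a linear surjection. Suppose that the two kernels are non-degenerate subspaces and are not both zero. Then, for almost all $(\gamma_1,\gamma_2)$ in the identity component of $O(E_1)\times O(E_2)$,
\[
\dim\big(\psi_1(\gamma_1L_1)+\psi_2(\gamma_2L_2)\big)=\min\{\dim T,\ \dim L_1+\dim L_2\}.
\]
\end{lem}

\begin{proof}
After enlarging or shrinking the $L_\nu$, we may assume that their dimensions $d_\nu$ add up to $\dim T$. Let $\omega_\nu$ span $\Lambda^{d_\nu}L_\nu$. The claim concerns the non-vanishing of the polynomial
\[
\Delta(\gamma_1,\gamma_2):=\beta(\gamma_1\omega_1,\gamma_2\omega_2),\qquad\beta(\omega,\omega'):=\psi_1(\omega)\wedge\psi_2(\omega')\in\Lambda^{\dim T}T .
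\]
The identity component of the real group is Zariski dense in the complex group $SO\times SO$. So it suffices to show that $\Delta$ does not vanish identically on the latter, and we complexify.

Each $\Lambda^dE_\nu$ is irreducible under $O(E_\nu)$. Indeed, the sign changes of an orthonormal basis act on the standard basis of $\Lambda^dE_\nu$ by distinct characters, and the permutations act on it transitively up to sign. Since the $\psi_\nu$ are onto, $\beta\ne0$. Hence $\Delta$ is not identically zero on $O(E_1)\times O(E_2)$.

If $\ker\psi_\nu\ne0$, then the reflection $\sigma_\nu$ in a non-isotropic vector of this kernel satisfies $\psi_\nu\sigma_\nu=\psi_\nu$. So replacing $\gamma_\nu$ by $\sigma_\nu\gamma_\nu$ does not change $\Delta$. This settles the case where both kernels are non-zero. If, say, $\ker\psi_1=0$, then $\beta(\omega_1,\cdot)\neq0$. So $\Delta(1,\cdot)$ is not identically zero on $O(E_2)$, and by means of $\sigma_2$ it is not identically zero on $SO(E_2)$.
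\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Put $N:=m_A+m_B-1$ and $w:=k_A+k_B-1$.

\emph{Necessity.} Theorem~\ref{thm:bound} and its counterpart give \eqref{eq:b}. The non-degenerate space $U/\ker q$ has dimension $r$. The images of $X$ and $Y$ in it are orthogonal and have dimensions $s_A$ and $s_B$. Their sum has codimension at most $N$ by \eqref{eq:codim}. This gives \eqref{eq:c}.

Let $T$ be the span of the $k_A\times k_B$ block of vertices with first vertex $x_{i,j}$. It has dimension $w$. It lies in $G_i$, on which $q_V$ vanishes, and in $H_j+\dots+H_{j+k_B-1}$, on which $q_H$ vanishes. So $T$ is $q$-isotropic. Let $u\in T\cap\ker q$. Then $q_V(u,V_i)=0$ and $q_V(u,H_j)=-q_H(u,H_j)=0$. Thus $u\in\ker q_V$, and $u\in Y$ by \eqref{eq:G}. Symmetrically $u\in X$, so $u=0$. This gives \eqref{eq:a}.

\emph{Sufficiency, step 1: the quadratic spaces.} Put $g_V:=m_B+k_A-1$ and $g_H:=m_A+k_B-1$. Then $g_V+g_H=N+w$, and \eqref{eq:b} says that
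\begin{equation}\label{eq:b2}
2g_V\le N+s_A,\qquad 2g_H\le N+s_B .
\end{equation}
In particular, $s_A+s_B\ge2w$. Distribute $r_+$ entries $+1$ and $r_-$ entries $-1$ among three diagonal quadratic spaces $S_A$, $S_B$ and $C$ of dimensions $s_A$, $s_B$ and $r-s_A-s_B$. Do this so that the signatures $(s_A^+,s_A^-)$ and $(s_B^+,s_B^-)$ of the first two satisfy
\begin{equation}\label{eq:signs}
s_A^\pm+s_B^\pm\ge w,\qquad s_A^\pm\ge g_V-N,\qquad s_B^\pm\ge g_H-N .
\end{equation}
To see that this is possible, let $u_A:=\max\{g_V-N,0\}$ and $u_B:=\max\{g_H-N,0\}$. Then $2u_A\le s_A$ and $2u_B\le s_B$ by \eqref{eq:b2}. Also $u_A+u_B\le w$, since $g_V-N=k_A-m_A$ and $g_H-N=k_B-m_B$. Place $u_A$ entries of each sign in $S_A$ and $u_B$ entries of each sign in $S_B$. Then place $w-u_A-u_B$ further entries of each sign in free positions of $S_A\oplus S_B$, and distribute the rest arbitrarily. There are enough entries by \eqref{eq:a}.

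By \eqref{eq:b2} and \eqref{eq:signs}, every left endpoint of the three intervals
\[
[\,g_V-s_A^+,\ N-g_V+s_A^-\,],\qquad[\,g_H-s_B^-,\ N-g_H+s_B^+\,],\qquad[0,N]
\]
is at most every right endpoint. Choose an integer $t$ in all three. On $W:=\R^N$, let $h_V$ be a diagonal form with $t$ entries $+1$ and $N-t$ entries $-1$. Let $h$ be the diagonal form of $C$ padded with zeros, which is possible by \eqref{eq:c}. Put $h_H:=\frac12h-h_V$. Each entry of $h_H$ has the sign opposite to that of $h_V$. Define the orthogonal sums
\[
E_V:=S_A\oplus(W,h_V),\qquad E_H:=S_B\oplus(W,h_H),
\]
and let $\phi_V$ and $\phi_H$ be the projections to $W$. The signatures are $(t+s_A^+,N-t+s_A^-)$ and $(N-t+s_B^+,t+s_B^-)$. By the choice of $t$, these spaces contain isotropic subspaces of dimensions $g_V$ and $g_H$, respectively.

We have $F=S_A\oplus S_B\oplus(W,\frac12h)$. Its radical is a coordinate subspace of $W$, and the quotient by the radical has signature $(r_+,r_-)$. Since $\dim F\ge3$, the radical contains a coordinate subspace $D$ with $\dim F/D=\max\{r,3\}$.

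\emph{Step 2: the chains.} Lemma~\ref{lem:regular} gives a chain $(\sV_i)$ in $E_V$ with $(m,k)=(m_B,k_A)$ and a chain $(\sH_j)$ in $E_H$ with $(m,k)=(m_A,k_B)$. The space $D$ is a subspace of both $E_V$ and $E_H$. Pairing with it defines surjections $\psi_V:E_V\to D^*$ and $\psi_H:E_H\to D^*$. Their kernels are coordinate subspaces that contain $S_A$ and $S_B$, respectively. So Lemma~\ref{lem:trans} applies to $(\psi_V,\psi_H)$, and also to $(\phi_V,\phi_H)$.

A countable union of null sets is null. After moving the two chains by suitable isometries, we may therefore assume that all the spaces
\begin{equation}\label{eq:gen}
\phi_V(\sV_{a,b})+\phi_H(\sH_{a',b'})\subset W,\qquad\psi_V(\sV_{a,b}^\perp)+\psi_H(\sH_{a',b'}^\perp)\subset D^*
\end{equation}
have the maximal dimensions stated in Lemma~\ref{lem:trans}.

\emph{Step 3: the net and its Laplace transforms.} For $0\le d\le p_A$, put
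\[
Z^d_{i,j}:=F(\sV_{i,i+d},\sH_{j+d,j}).
\]
The two subspaces have dimensions $m_B+d\le N+s_A$ and $m_A-d\ge0$. So $Z^d_{i,j}$ is a projective point, by \eqref{eq:dimF} and \eqref{eq:gen}. Note that $p_A\ge1$ by \eqref{eq:b}.

Let $d<p_A$. By \eqref{eq:star} and \eqref{eq:gen}, $(\sV_{i,i+d})_i$ and $(\sH_{j+d,j})_j$ are transversal chains. By Lemma~\ref{lem:chains}, $Z^d$ is a non-degenerate Q-net, and the edge-lines of its rows are $F(\sV_{i,i+d+1},\sH_{j+d,j})$. Intersecting two of them gives $\LA Z^d=Z^{d+1}$.

The plane of a quad of $Z^d$ is $F(\sV,\sH)$, where $\sV=\sV_{i,i+d+1}$ and $\sH=\sH_{j+d,j+1}$. Here $\dim\sV+\dim\sH=N+3$, and so
\[
\dim\sV^\perp+\dim\sH^\perp=\dim F-3\ge\dim D .
\]
By \eqref{eq:gen}, $\psi_V(\sV^\perp)+\psi_H(\sH^\perp)=D^*$. A vector of $D$ that lies in both $\sV$ and $\sH$ is annihilated by this sum, so it is zero. Hence the plane embeds in $F/D$. The same arguments apply to $\LB$.

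Let $P$ be the image of $Z^0$ in the projective space of $F/D$. It spans this space, and its transforms are non-degenerate for $d<p_A$ and $d<p_B$, respectively. It has the same universal lift and the same form $q$ as $Z^0$. By Theorem~\ref{thm:class}(i), it has the prescribed $m_A$ and $m_B$. It has the prescribed $s_A$ and $s_B$, because $X$ and $Y$ project onto the non-degenerate spaces $S_A$ and $S_B$.

As in the proof of Theorem~\ref{thm:bound}, $l$ consecutive vertices of a row span an isotropic subspace if and only if $q_V$ vanishes on the sum of their columns. This means that $\sV_{i,i+l-1}$ is isotropic. So the rows have order $k_A$, and likewise the columns have order $k_B$.

If $\Q$ is non-degenerate, then $F/D$ is isometric to $\R^{n+1}$ with the form of $\Q$, and we are done. Otherwise, append $n+1-\dim F/D$ further coordinates that do not enter the quadratic form. Choose them to be linear forms on the infinite-dimensional space $U$ such that all $n+1$ coordinates are linearly independent. The new net is non-degenerate, spans $\RP^n$, lies in a quadric of the required signature, and has the same invariants.
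\end{proof}

\begin{cor}\label{cor:sharp}
Let $\Q\subset\RP^n$ be non-degenerate and non-empty, and let $p\ge1$. For each $0\le c<n$, there is a net that satisfies the hypotheses of Corollary~\ref{cor:steps}(i) with these values of $p$ and $c$. There is also a net that satisfies the hypotheses of Corollary~\ref{cor:steps}(ii). So none of these numbers of steps can be lowered.
\end{cor}

\begin{proof}
For $0\le c\le n$, apply Theorem~\ref{thm:list} with $k_A=k_B=1$ and $(m_A,m_B,s_A,s_B)=(p,\,p+c,\,c+1,\,n-c)$. Then use Proposition~\ref{prop:dict}.
\end{proof}

\section{Nets with Spherical Parameter Lines}\label{sec:spherical}

Bobenko and Fairley observed that discrete nets with spherical parameter lines generically exhibit an alternation between two systems of generators, which has no smooth counterpart. They removed it by an additional condition \cite[Definitions 5.4 and 5.7]{BF}. In the following two propositions, the alternation is the case of equality in Theorem~\ref{thm:bound}.

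We identify a circular net with its lift to the M\"obius quadric. If the four vertices of each quad are distinct, then the lift is non-degenerate. The M\"obius quadric contains no lines, so $k_A=k_B=1$.

\begin{prop}\label{prop:circ}
Let $P$ be a non-degenerate circular net. Suppose that each row spans a $d$-dimensional sphere and that consecutive spheres are distinct. Then $m_B\le d+1$, and $P$ is obtained from two isotropic chains as in Theorem~\ref{thm:class}. If $m_B=d+1$, then $q_V$ has signature $(d+1,d+1)$, and the columns alternate between its two systems of maximal isotropic subspaces.
\end{prop}

\begin{proof}
Lemma~\ref{lem:rows} gives $m_A+s_A\le\dim\pi(H_j)=d+2$. Apply Theorems~\ref{thm:bound} and~\ref{thm:class}.
\end{proof}

For $d=2$, the generic nets of \cite[Proposition 4.3]{BF} have $m_B=3$. The refined nets of \cite[Proposition 5.8]{BF}, whose second Laplace transform is Laplace degenerate, have $m_B=2$.

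Now let $l$ be a principal contact element net. Thus the $l_{i,j}$ are lines in the Lie quadric of signature $(4,2)$, and neighbouring lines are distinct and intersect. The points $S_{i,j}:=l_{i,j}\cap l_{i+1,j}$ form a Q-net, which is a focal net of $l$. The rows of $l$ are spherical if the projective subspaces $\bigvee_il_{i,j}$ are four-dimensional \cite[Definition 5.1]{BF}.

\begin{prop}
Suppose that the rows of $l$ are spherical, that consecutive spaces $\bigvee_il_{i,j}$ are distinct, and that $S$ is non-degenerate. Then $S$ has $m_B\le2$. If $m_B=1$, then for each $j$ the planes $\{l_{i,j}\vee l_{i,j+1}\}_{i\in\Z}$ are concurrent. If $m_B=2$, then $q_V$ has signature $(3,3)$, and the spaces $V_i+V_{i+1}$ alternate between its two systems of maximal isotropic subspaces.
\end{prop}

\begin{proof}
The edge-lines of the rows of $S$ are the lines $l_{i,j}$, and the Lie quadric contains no planes. So $k_A=2$. Lemma~\ref{lem:rows} gives $m_A+s_A\le5$. By Theorem~\ref{thm:bound}, $m_B\le2$, with the stated alternation if $m_B=2$. If $m_B=1$, then $\LB S$ is Laplace degenerate by Proposition~\ref{prop:dict}. So the lines $\{S_{i,j}\vee S_{i,j+1}\}_{i\in\Z}$ are concurrent, and hence so are the planes that contain them.
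\end{proof}

The concurrency in the case $m_B=1$ is the condition imposed in \cite[Definition 5.4]{BF}. Under the above hypotheses, every net therefore either satisfies that condition or alternates.

\end{document}
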